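\documentclass[pra,aps,onecolumn,a4paper]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm,braket,hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{dfn}{Definition}

\begin{document}

\title{Sharp capacity bounds for mixed quantum $t$ designs of every strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We determine how far the classical capacity of a mixed $t$ design
  measurement in dimension $d$ can be from that of the uniform
  measurement it imitates. The largest deviation is
  $(16\kappa+o(1))\,d(d-1)/[t^2(t+2d)^2]$ as $t\to\infty$, uniformly
  in $d$, with $\kappa$ an explicit Bessel integral. It has this order
  for all $d,t\ge2$. For projective designs we prove that the
  deviation allowed by the best polynomial bound is achieved up to a
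  factor tending to one whenever $d+t\to\infty$. We attain the bound
  exactly for $2$ designs in all odd dimensions, $3$ designs in all
  even dimensions, and qubit designs of all odd strengths, together
  with their depolarized versions. For each $t\ge4$, an arithmetic
  obstruction forbids exact attainment in almost all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A quantum $t$ design can replace the uniform distribution in any task
whose figure of merit is a polynomial of degree at most $t$. The
classical capacity of a measurement, which equals its informational
power~\cite{DDS11,Hol12}, is not such a polynomial. Designs of equal
strength can therefore have different capacities, and one would like
to know how large the difference can be.

For projective designs, Dall'Arno~\cite{Dal15} used the Hermite
interpolation method of S{\l}omczy\'nski and Szymusiak~\cite{SS14} to
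bound the capacity by an optimization over $\lfloor t/2\rfloor$ nodes,
which he solved for $t\le5$. He left open the tightness and asymptotics
of the higher bounds, and asked whether strengths $2n$ and $2n+1$
always give the same limit in large dimension. To our knowledge, for
$t\ge2$ these bounds were known to be attained only for
$(d,t)=(2,2)$, $(2,3)$, $(2,5)$, $(3,2)$ and
$(8,2)$~\cite{DDS11,SS14,Szy14,Dal15,SS16}. Brandsen, Dall'Arno and
Szymusiak~\cite{BDS16} introduced mixed $t$ designs, extended the
bounds to them for $t\le5$, and solved several depolarized examples.
Later, Dall'Arno and Buscemi~\cite{DB18} found the least capacity at
given purity, and Rastegin~\cite{Ras20} estimated the output entropy of
projective designs by Taylor and Chebyshev polynomials.

The optimal interpolation nodes in problems of this type are those of a
Gauss quadrature, by the classical theory of Markov and
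Krein~\cite{KS66}. This has been applied to potentials of spherical
designs~\cite{BDHSS22,BBDHSS24}. Recently Yang, Xiao and
Zhu~\cite{YXZ26} obtained sharp moment bounds on the Fisher information
of projective designs. For sharpness in those problems, a design has to
be extremal at one input state. For the capacity it has to be extremal
at all the states of a resolution of the identity simultaneously.

In this paper we start from the quadrature bound for mixed designs of
arbitrary strength, and prove three results about it. First, the
capacity of every mixed $t$ design is within $O(d^2/[t^2(t+d)^2])$ of
the uniform value, and hence within $O(t^{-2})$ in all dimensions.
Second, we construct designs showing that this estimate is optimal,
including its leading constant, and that the quadrature bound for
projective designs is asymptotically sharp however $d+t$ tends to
infinity. Third, we give infinite families that attain the bound
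exactly, and show that for $t\ge4$ exact attainment is exceptional.

Sections~\ref{sec:design} and~\ref{sec:capacity} collect what we need
about designs and capacities. The theorems are stated and proved in
Sec.~\ref{sec:results}, and Sec.~\ref{sec:conclusion} lists what remains
open. Three technical lemmas are proved in the Appendix.

\section{Extremal capacity of mixed $t$ designs}

\subsection{Mixed $t$ designs and quadratures}
\label{sec:design}

We write a POVM on $\mathbb C^d$ as $y\mapsto\pi_y=d\,q_y\hat\pi_y$,
where $\hat\pi_y$ is a state and $q$ is a probability density. Averages
over $q$ are denoted by $\E_y$. Throughout, $d,t\ge2$ and
\begin{align*}
  t=2n+\tau,\qquad n=\lfloor t/2\rfloor,\qquad \tau\in\{0,1\}.
\end{align*}

\begin{dfn}[Mixed $t$ design~\cite{BDS16}]
  The POVM $\pi$ is a mixed $t$ design with seed state $\chi$ if
  $\E_y\hat\pi_y^{\otimes t}=\int\dd U\,(U\chi U^\dagger)^{\otimes t}$,
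  where $\dd U$ is the Haar probability measure. It is projective if
  $\chi$ is pure.
\end{dfn}

Equivalently, every polynomial of degree at most $t$ in the matrix
entries has the same average over $\hat\pi_y$ as over $U\chi U^\dagger$.
The weights $q_y$ need not be equal. We put $\mu_k=\Tr\chi^k$ and
exclude the seed $\openone/d$, for which the POVM is trivial.

\begin{lmm}
  \label{lmm:spectrum}
  If $2k\le t$, then $\Tr\hat\pi_y^k=\mu_k$ for almost all $y$. Hence
  for $t\ge4$ all eigenvalues of $\hat\pi_y$ and $\chi$ lie within
  $\sqrt{(1-1/d)(\mu_2-1/d)}$ of $1/d$, and for $t\ge2d$ the states
  $\hat\pi_y$ have the spectrum of $\chi$.
\end{lmm}

\begin{proof}
  The polynomial $(\Tr\rho^k-\mu_k)^2$ is nonnegative, has degree $2k$,
  and vanishes on the orbit of $\chi$. The two consequences follow from
  the Cauchy--Schwarz inequality and from Newton's identities.
\end{proof}

Let $\nu_\chi$ be the law of $\braket{\phi|\chi|\phi}$ for a uniformly
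random pure state $\phi$. This is the law of $\sum_i\lambda_ip_i$, where
$\lambda_i$ are the eigenvalues of $\chi$ and $p$ is uniform on the
probability simplex. For pure $\chi$ it is
\begin{align*}
  \dd\beta_d(x)=(d-1)(1-x)^{d-2}\,\dd x,\qquad 0\le x\le1.
\end{align*}
The moments $\gamma_k$ of $\nu_\chi$ are the indices of coincidence
computed in Ref.~\cite{BDS16}. For a $t$ design and any fixed pure
$\phi$, the overlap $X_\phi(y)=\braket{\phi|\hat\pi_y|\phi}$ satisfies
$\E_yX_\phi^k=\gamma_k$ for $k\le t$.

Let $[a,b]\subseteq[0,1]$ contain the spectrum of $\chi$. Let $P$ be the
orthogonal polynomial of degree $n$ for $(x-a)(b-x)^\tau\dd\nu_\chi$,
normalized by $P(0)=1$, and put
\begin{align*}
  W(x)=(b-x)^\tau P(x)^2.
\end{align*}
The zeros of $P$ are simple and lie in $(a,b)$. We call the distinct
zeros $x_0=a,x_1,\dots$ of $(x-a)W(x)$ the {\em nodes}. They carry a
unique measure $\Omega=\sum_j\omega_j\delta_{x_j}$ with moments
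$\gamma_0,\dots,\gamma_t$, and all $\omega_j$ are positive~\cite{KS66}.
This is the Gauss--Radau ($\tau=0$) or Gauss--Lobatto ($\tau=1$) rule of
strength $t$. It depends only on $a$, $b$ and $\gamma_1,\dots,\gamma_t$.

\subsection{Communication capacity}
\label{sec:capacity}

The capacity $C(\pi)$ is the largest mutual information between the
label of a pure input state and the outcome~\cite{DDS11,Hol12}. Put
$\eta(x)=-x\ln x$ and
\begin{align*}
  \mathcal I(\sigma)=\ln d-d\,\E_y\eta(\Tr[\sigma\hat\pi_y]).
\end{align*}
This is the relative entropy of the output distribution of $\sigma$ with
respect to $q$, so it is nonnegative. Pure states $\phi_i$ sent with
probabilities $w_i$ yield the mutual information~\cite{BDS16}
\begin{align}
  \label{eq:info}
  \sum_iw_i\,\mathcal I(\phi_i)-\mathcal I\Big(\sum_iw_i\phi_i\Big).
\end{align}
By compactness and Carath\'eodory's theorem, a finite ensemble attains
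the maximum. For the uniform POVM $U\mapsto d\,U\chi U^\dagger$,
Eq.~\eqref{eq:info} gives the capacity
\begin{align*}
  C_\infty(\chi)=\ln d-d\int\eta\,\dd\nu_\chi
  =\ln d-\sum_{k=2}^d\frac1k-Q(\chi),
\end{align*}
where $Q$ is the subentropy~\cite{JRW94}. For pure $\chi$ we write
$C_\infty$.

Our lower bounds use the known lift of simplex designs to projective
designs~\cite{Kup06,ISGA22}. Let $\mathsf u$ be the uniform law on the
simplex and $H(p)=\sum_i\eta(p_i)$.

\begin{lmm}
  \label{lmm:lift}
  Let $\mathsf m$ be a probability measure on the simplex with the same
  moments as $\mathsf u$ up to degree $t$. Draw $p$ from $\mathsf m$ and
  independent uniform phases $\alpha_i$. Then the states
  $\ket\psi=\sum_i\sqrt{p_i}\,\ee^{\mathrm i\alpha_i}\ket i$ form a
  projective $t$ design $\pi$, and
  $C(\pi)-C_\infty\ge\int H\,\dd(\mathsf u-\mathsf m)$.
\end{lmm}

\begin{proof}
  After averaging over the phases, each entry of $\psi^{\otimes t}$ is
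  zero or a monomial of degree $t$ in $p$. The choice
  $\mathsf m=\mathsf u$ gives the Haar measure, so $\pi$ is a $t$ design.
  The equiprobable inputs $\ket i$ give mutual information
  $\ln d-\int H\,\dd\mathsf m$, and
  $C_\infty=\ln d-\int H\,\dd\mathsf u$.
\end{proof}

Carath\'eodory's theorem reduces each design constructed below to
finitely many outcomes, without changing its moments or the information
obtained from the basis inputs.

For upper bounds we need Hermite interpolation with an explicit
remainder. We use
\begin{align}
  \label{eq:eta}
  \eta(x)=\int_0^\infty\Big(\frac x{x+s}-\frac x{1+s}\Big)\dd s.
\end{align}

\begin{lmm}
  \label{lmm:remainder}
  Let $W$ be any polynomial of degree $t$ that is nonnegative on $[a,b]$
  and positive on $(-\infty,0]$. Put
  \begin{align*}
    R_s(x)=\frac{s\,(x-a)W(x)}{(x+s)(a+s)W(-s)},\qquad
    R(x)=\int_0^\infty R_s(x)\,\dd s.
  \end{align*}
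  Then $x/(x+s)-R_s(x)$ and $r=\eta-R$ are polynomials of degree at most
  $t$. On $[a,b]$, the functions $R_s$ and $R$ are nonnegative and vanish
  exactly at the zeros of $(x-a)W(x)$.
\end{lmm}

\begin{proof}
  Both $x/(x+s)$ and $R_s$ have residue $-s$ at their only pole $x=-s$.
  Their difference is thus a polynomial, of degree at most $t$.
  Integrating over $s$ with Eq.~\eqref{eq:eta} gives the claim for $r$.
  The signs can be read from the formula.
\end{proof}

\subsection{Main results}
\label{sec:results}

We begin with the bound for arbitrary strength. Its proof is the
Markov--Krein argument applied to $\nu_\chi$.

\begin{thm}
  \label{thm:bound}
  Let $\pi$ be a mixed $t$ design with seed $\chi$, and let $[a,b]$
  contain the spectra of $\chi$ and of almost all $\hat\pi_y$. Then
  \begin{align*}
    C(\pi)\le C_t[a,b]:=\ln d-d\sum_j\omega_j\,\eta(x_j).
  \end{align*}
  Equality holds if and only if $\openone/d$ is a convex combination of
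  pure states $\phi_i$ whose overlaps $X_{\phi_i}$ lie almost surely
  among the nodes. Each $X_{\phi_i}$ then has law $\Omega$. The bound
  decreases strictly when $a$ is raised and, for odd $t$, when $b$ is
  lowered.
\end{thm}

\begin{proof}
  Take $W$ from Sec.~\ref{sec:design} in Lemma~\ref{lmm:remainder}. For
  every pure $\phi$,
  \begin{align*}
    \E_y\eta(X_\phi)=\int r\,\dd\Omega+\E_yR(X_\phi)
    =\int\eta\,\dd\Omega+\E_yR(X_\phi).
  \end{align*}
  So $\mathcal I(\phi)\le C_t[a,b]$, with equality exactly when $X_\phi$
  is supported on the nodes, in which case its law is $\Omega$. By
  Eq.~\eqref{eq:info} the bound follows. Equality also requires
  $\mathcal I(\sigma)=0$ for the average input $\sigma$, that is,
  $\Tr[(\sigma-\openone/d)\hat\pi_y]=0$ almost surely. For a $2$ design
  the mean square of this trace is
  $(\mu_2-1/d)\Tr[(\sigma-\openone/d)^2]/(d^2-1)$, so
  $\sigma=\openone/d$.

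  The rule $\Omega'$ of a smaller interval has the same moments as
  $\Omega$. Under the stated changes it misses a node of $\Omega$, so it
  differs from $\Omega$ and is not supported on the nodes of $\Omega$.
  Hence $\int\eta\,\dd(\Omega'-\Omega)=\int R\,\dd\Omega'>0$.
\end{proof}

No other polynomial $\tilde r\le\eta$ of degree at most $t$ on $[a,b]$
does better, because
$\int\tilde r\,\dd\nu_\chi=\int\tilde r\,\dd\Omega\le\int\eta\,\dd\Omega$.
Thus $C_t[0,1]$ solves the optimization of Refs.~\cite{Dal15,BDS16} for
every $t$, and equals their bounds for $t\le5$. With the interval of
Lemma~\ref{lmm:spectrum}, Theorem~\ref{thm:bound} strictly improves the
bound $C_5$ of Ref.~\cite{BDS16} for every nonpure seed, and the bound
$C_4$ whenever $\mu_2<1/(d-1)$.

The next theorems involve the scale and the constant
\begin{align*}
  \epsilon_n(d)=\frac{d(d-1)}{n(n+1)(n+d-1)(n+d)},\qquad
  \kappa=\frac1{16}\int_0^\infty\frac{z^3\,\dd z}{I_1(z)^2}
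  \in\Big[\frac12,1\Big],
\end{align*}
where $I_1$ is the modified Bessel function. For a pure seed we also put
\begin{align*}
  \delta_t(d)=C_t[0,1]-C_\infty,\qquad
  \Delta_t(d)=\sup_\pi C(\pi)-C_\infty,
\end{align*}
with the supremum over projective $t$ designs in dimension $d$. The first
main result is an estimate that holds for all seeds.

\begin{thm}
  \label{thm:rate}
  There are constants $K_n\le3\ee$, depending only on $n$ and tending to
  $\kappa$ as $n\to\infty$, such that every mixed $t$ design $\pi$ with
  seed $\chi$ satisfies
  \begin{align*}
    |C(\pi)-C_\infty(\chi)|\le K_n\,\epsilon_n(d)<\frac{K_n}{n(n+1)}.
  \end{align*}
\end{thm}

\begin{proof}
  Whatever the seed, take $P$, $R$, $r$ and $\omega_0$ from the rule of
  strength $2n$ for $\beta_d$ on $[0,1]$. They are described in
  Lemma~\ref{lmm:jacobi}, which gives, with $\Lambda=n(n+d)$,
  \begin{align*}
    \omega_0=\int P^2\dd\beta_d=\frac{d-1}{\Lambda+d-1},\qquad
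    \epsilon_n(d)=\frac{d\,\omega_0}\Lambda.
  \end{align*}
  For a state $\rho$ put $\mathcal E(\rho)=d\int R\,\dd\nu_\rho\ge0$.
  Since $\E_yr(X_\phi)=\int r\,\dd\nu_\chi$, every pure $\phi$ satisfies
  \begin{align*}
    \mathcal I(\phi)=C_\infty(\chi)+\mathcal E(\chi)-d\,\E_yR(X_\phi).
  \end{align*}
  The capacity is at most $\max_\phi\mathcal I(\phi)$ and at least the
  Haar average of $\mathcal I(\phi)$. Therefore
  \begin{align*}
    -\E_y\mathcal E(\hat\pi_y)\le C(\pi)-C_\infty(\chi)\le\mathcal E(\chi),
  \end{align*}
  and we may take $K_n=\sup_{d,\rho}\mathcal E(\rho)/\epsilon_n(d)$.

  To bound $K_n$, use Sonin's function~\cite{Sze75}
  $F=P^2+x(1-x)P'^2/\Lambda$. Equation~\eqref{eq:ode} gives
  $F'=(2dx-3)P'^2/\Lambda$, so $F$ decreases up to $3/(2d)$ and then
  increases. Integrating by parts and using Eq.~\eqref{eq:ode} again,
  \begin{align*}
    \int x(1-x)P'^2\dd\beta_d=\Lambda\omega_0+\int(1-x)PP'\dd\beta_d
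    =\Lambda\omega_0-\frac{(d-1)(1-\omega_0)}2=\frac{\Lambda\omega_0}2.
  \end{align*}
  Hence $\int F\,\dd\beta_d=3\omega_0/2$. Since
  $P(-s)\ge1+\Lambda s/2$, we have
  $R\le P^2\int_0^\infty P(-s)^{-2}\dd s\le2F/\Lambda$.
  Lemma~\ref{lmm:compare}(a) now gives
  $\mathcal E(\rho)\le3\ee\,d\,\omega_0/\Lambda$, that is,
  $K_n\le3\ee$.

  For the limit, fix $\theta\in(0,1)$ and put
  $F_\theta(x)=F(\max\{x,\theta/d\})$. Split the integral defining
  $\mathcal E(\rho)$ at $\theta/d$. The two parts of
  Lemma~\ref{lmm:compare} give
  \begin{align}
    \label{eq:split}
    \frac{\mathcal E(\rho)}{\epsilon_n(d)}
    \le\frac{\delta_{2n}(d)}{(1-\theta)^2\epsilon_n(d)}
    +\frac{2\ee}{\omega_0}\int F_\theta\,\dd\beta_d.
  \end{align}
  We show that the last term tends to zero uniformly in $d$. By
  Eq.~\eqref{eq:bessel}, $F(v/\Lambda)$ converges, locally uniformly in
  $v$ and uniformly in $d$, to
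  $\Phi(v)=[J_1(2\sqrt v)^2+J_2(2\sqrt v)^2]/v$. This function decreases
  to zero. Its integral is $3/2$, since
  $\int_0^\infty J_k(z)^2\dd z/z=1/(2k)$. Fix $V>0$. For $n\ge V/\theta$
  we have $V/\Lambda\le\theta/d$, and the density of $\beta_d$ on
  $[0,V/\Lambda]$ is at least $\Lambda\omega_0(1-V/n)$. Thus
  \begin{align*}
    \frac1{\omega_0}\int F_\theta\,\dd\beta_d
    =\frac32-\frac1{\omega_0}\int(F-F_\theta)\,\dd\beta_d
    \le\frac32-\int_0^V[\Phi(v)-\Phi(V)]\,\dd v+o(1).
  \end{align*}
  The last integral tends to $3/2$ as $V\to\infty$, by monotone
  convergence. Equation~\eqref{eq:split} and Lemma~\ref{lmm:jacobi} now
  give $\limsup K_n\le\kappa/(1-\theta)^2$ for every $\theta$. Taking
  $\rho$ pure gives $\liminf K_n\ge\kappa$.
\end{proof}

The second main result shows that projective designs realize these
deviations.

\begin{thm}
  \label{thm:sharp}
  For all $d,t\ge2$,
  \begin{align}
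    \label{eq:sandwich}
    \frac{\epsilon_n(d)}{12}\le\Delta_t(d)\le\delta_t(d)\le\epsilon_n(d).
  \end{align}
  Moreover, $\Delta_t(d)/\delta_t(d)\to1$ as $d+t\to\infty$, with no
  restriction on the relative size of $d$ and $t$.
\end{thm}

\begin{proof}
  The upper bounds are Theorem~\ref{thm:bound} and
  Lemma~\ref{lmm:jacobi}. Apply Lemma~\ref{lmm:replace} with $T=2n+1$,
  $c=G=1$ and $S=\{1,\dots,d-1\}$. The resulting measure is a conical
  product rule in the sense of Stroud~\cite{Str71}. Since
  $\prod_{k<j}\int(1-x)\,\dd\beta_{d-k+1}=(d-j+1)/d$,
  Lemma~\ref{lmm:lift} gives
  \begin{align}
    \label{eq:cesaro}
    \Delta_t(d)\ge\frac1d\sum_{m=2}^d\delta_{2n+1}(m).
  \end{align}
  By Lemma~\ref{lmm:jacobi}, the right-hand side is at least
  \begin{align*}
    \frac1{3d}\sum_{m=2}^d\frac{m(m-1)}{n(n+1)(n+d)(n+d+1)}
    =\frac{(d+1)(n+d-1)}{9d\,(n+d+1)}\,\epsilon_n(d)
    \ge\frac{d+1}{9(d+2)}\,\epsilon_n(d).
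  \end{align*}
  This proves Eq.~\eqref{eq:sandwich}. For the limit we pass to
  subsequences, so it is enough to treat $d/t\to\infty$ and $d=O(t)$.

  {\em The case $d/t\to\infty$.} We may assume that $n$ is constant or
  tends to infinity. In either case Lemma~\ref{lmm:jacobi} shows that
  $\delta_{2n+1}(m)/\delta_t(d)\to1$ uniformly for $\theta d\le m\le d$,
  for any fixed $\theta\in(0,1)$. By Eq.~\eqref{eq:cesaro},
  $\liminf\Delta_t(d)/\delta_t(d)\ge1-\theta$.

  {\em The case $d=O(t)$.} Here $t\to\infty$, and the product rule loses
  a constant factor. We avoid the loss by discretizing only the few
  coordinates of $p$ that are close to zero. Fix
  $\theta,\zeta\in(0,1)$ and an integer $1\le L\le d-1$. Let
  $N=\lceil\theta t\rceil$, and let $T$ be the least odd integer with
  $T\ge t+6N$. Define Jackson's kernel $\mathcal J$ and a cutoff $c$ by
  \begin{align*}
    \mathcal J(\sin^2\alpha)=\Big(\frac{\sin N\alpha}{N\sin\alpha}\Big)^4,
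    \qquad
    c(x)=(1-x)^{2N}\bigg(\frac{\int_x^1\mathcal J}{\int_0^1\mathcal J}\bigg)^2.
  \end{align*}
  The kernel is the square of a polynomial of degree $N-1$. Hence $c$ is
  a nonnegative polynomial of degree $6N-2$, nonincreasing on
  $(-\infty,1]$, with $c(0)=1$. On $[0,1]$ we have
  $\mathcal J(x)\le\min\{1,(N^2x)^{-2}\}$, and
  $\mathcal J(x)\ge(2/\pi)^4$ for $x\le N^{-2}$. It follows that
  $c(x)=O(\min\{1,(N^2x)^{-2}\})$ and
  \begin{align}
    \label{eq:cutoff}
    \bar c:=\int_0^1c\,\dd x=\Theta(N^{-2}),\qquad
    \int_0^1x\,c\,\dd x=O(N^{-4}\ln N).
  \end{align}

  For each $S\subset\{1,\dots,d\}$ with $1\le|S|\le L$, apply
  Lemma~\ref{lmm:replace} with this $c$ and with
  \begin{align*}
    G_S(p')=\prod_{i\notin S}\big[1-c\big((1-\zeta)p_i'\big)\big].
  \end{align*}
  This gives a density $g_S$ and a measure $\mathsf m_S$. The variables
  of that lemma satisfy $u_j\ge p_{i_j}$. If $\sum_{i\in S}p_i\le\zeta$,
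  then also $(1-\zeta)p_i'\le p_i$ for $i\notin S$, so
  \begin{align*}
    g_S(p)\le\prod_{i\in S}c(p_i)\prod_{i\notin S}[1-c(p_i)].
  \end{align*}
  These products sum to one over all subsets $S$. If instead
  $\sum_{i\in S}p_i>\zeta$, then $g_S(p)\le c(\zeta/L)$. Consequently
  $\sum_Sg_S\le Z$, where $Z=1+d^L(1-\zeta/L)^{2N}\to1$. Thus
  \begin{align*}
    \mathsf m=\Big(1-\frac1Z\sum_Sg_S\Big)\mathsf u+\frac1Z\sum_S\mathsf m_S
  \end{align*}
  is a probability measure with exactly the moments of $\mathsf u$ up to
  degree $t$. By Lemma~\ref{lmm:lift}, $Z\Delta_t(d)$ is at least the sum
  over $S$ of the right-hand side of Eq.~\eqref{eq:gain}.

  We may assume that $d$ is constant or tends to infinity. If it is
  constant, take $L=1$. Then $\E G_S\to1$, because $c\to0$ pointwise on
  $(0,1]$, and so $\Delta_t(d)\ge(1-o(1))\,\delta_T(d)$.

  If $d\to\infty$, put $z=d^2\bar c$. By Eq.~\eqref{eq:cutoff}, $z$ is
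  bounded independently of $L$ and $\zeta$. We estimate the three kinds
  of factors in Eq.~\eqref{eq:gain}. Each integral is at least
  $(d-L)\int_0^1(1-dx)\,c\,\dd x=(1-o(1))\,z/d$. Each
  $\delta_T(d_j)/d_j$ equals $(1+o(1))\,\delta_T(d)/d$ by
  Lemma~\ref{lmm:jacobi}. For $\E G_S$, write $p_i'=E_i/\sum_kE_k$ with
  independent standard exponential variables $E_i$. With probability
  $1-o(1)$ their sum is at most $d/(1-\zeta)$. Extend $c|_{[0,1]}$ by
  zero to a nonincreasing function $\tilde c$ on $[0,\infty)$. Then
  \begin{align*}
    \E G_S\ge\big[1-\E\,\tilde c\big((1-\zeta)^2E_1/d\big)\big]^d-o(1)
    \ge\Big[1-\frac z{(1-\zeta)^2d}\Big]^d-o(1).
  \end{align*}
  There are $\binom d\ell$ sets of size $\ell$, each contributing $\ell$
  terms. Hence
  \begin{align*}
    \frac{\Delta_t(d)}{\delta_T(d)}\ge
    \ee^{-z/(1-\zeta)^2}\sum_{\ell=1}^L\frac{z^{\ell-1}}{(\ell-1)!}-o(1).
  \end{align*}
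  Letting $L\to\infty$ and $\zeta\to0$ after $t\to\infty$ gives
  $\liminf\Delta_t(d)/\delta_T(d)\ge1$ in this case too.

  Finally, $\liminf\delta_T(d)/\delta_t(d)\ge(1+6\theta)^{-4}$ by
  Lemma~\ref{lmm:jacobi}, and $\theta$ is arbitrary.
\end{proof}

Theorems~\ref{thm:rate} and~\ref{thm:sharp}, with
Lemma~\ref{lmm:jacobi}, determine the worst case over all seeds and all
mixed $t$ designs:
\begin{align}
  \label{eq:law}
  \sup_{\chi,\pi}|C(\pi)-C_\infty(\chi)|
  =\big(16\kappa+o(1)\big)\frac{d(d-1)}{t^2(t+2d)^2}
  \qquad(t\to\infty,\ \text{uniformly in }d).
\end{align}
In particular, the least strength that guarantees accuracy $\xi<1$ is of
order $\min\{\xi^{-1/2},\,d^{1/2}\xi^{-1/4}\}$.

At fixed $t$ we obtain the exact limit of the largest projective
capacity,
\begin{align}
  \label{eq:laguerre}
  \lim_{d\to\infty}\sup_\pi C(\pi)=\sum_{j=1}^nv_j\ln\xi_j.
\end{align}
Here $\xi_j$ are the zeros of the Laguerre polynomial $L_n^{(1)}$, and
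$v_j$ are the Gauss weights for $x\ee^{-x}\dd x$. Indeed, $C_t[0,1]$ is
the mean of $\ln x$ for the masses $d\,\omega_jx_j$ placed at the points
$dx_j$. The interior points tend to $\xi_j$ by Eq.~\eqref{eq:series}. The
$k$th moment is $d^{k+1}\gamma_{k+1}\to(k+1)!$ for $k<n$. The node $1$,
if present, has mass at most $d\gamma_t=O(d^{1-t})$ and is negligible. So
the interior masses tend to $v_j$. Equation~\eqref{eq:laguerre} depends
only on $\lfloor t/2\rfloor$, which answers the question of
Ref.~\cite{Dal15} for the true maxima as well as for the bounds.

The third main result concerns exact equality, and has a positive and a
negative part.

\begin{thm}
  \label{thm:exact}
  The bound $C_t[0,1]$ is the maximal capacity of $t$ designs with seed
  $\chi$ in the following cases:
  \begin{enumerate}
  \item $t=2$ and $m=(d+1)/(1+\mu_2)$ is an integer, which includes pure
    seeds in every odd dimension. The maximum is $\ln(d/m)$.
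  \item $t=3$, $\chi$ is pure and $d$ is even. The maximum is
    $\ln\frac{2d}{d+2}+\frac2{d(d+1)}\ln\frac{d+2}2$.
  \item $t=4$, $\chi$ is pure and $d=6$. The maximum is $\frac5{14}\ln3$.
  \item $t$ is odd, $\chi$ is pure and $d=2$.
  \end{enumerate}
  If a projective design attains $C_t[0,1]$ and $0<\lambda\le1$, the
  design $\lambda\hat\pi_y+(1-\lambda)\openone/d$ has capacity
  $C_t[a,a+\lambda]$, computed for its own seed, with $a=(1-\lambda)/d$.
  For qubits, odd $t\ge5$ and any seed with eigenvalues $a<b$, the
  maximal capacity is $C_t[a,b]$.
\end{thm}

\begin{proof}
  In each case we give a design whose diagonal entries are nodes. The
  basis states then satisfy the equality condition of
  Theorem~\ref{thm:bound}.

  1. The nodes are $0$ and $\gamma_2/\gamma_1=1/m$, and we have $m\le d$
  and $\mu_2\ge1/m$. Choose a uniformly random set of $m$ basis vectors.
  Mix their equal-amplitude superposition, with independent uniform
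  phases, and the maximally mixed state on their span, in the proportion
  that gives purity $\mu_2$. The second tensor moment is invariant under
  permutations and diagonal unitaries. It therefore lies in the span of
  the identity, the swap and $\sum_i\ket{ii}\bra{ii}$. Its traces against
  these operators are $1$, $\mu_2$ and $1/m=d\gamma_2$, as for the Haar
  average, so we have a $2$ design.

  In the other cases we use Lemma~\ref{lmm:lift} with a
  permutation-invariant $\mathsf m$. It is enough to match symmetric
  polynomials, and so products of the power sums $s_k=\sum_ip_i^k$.

  2. The nodes are $0$, $2/(d+2)$ and $1$. With probability $2/[d(d+1)]$
  let $p$ be a vertex, and otherwise let it be flat on $(d+2)/2$
  coordinates. Then $\E s_2=2/(d+1)$ and $\E s_3=6/[(d+1)(d+2)]$, as for
  $\mathsf u$.

  3. Here $P=(1-2x)(1-6x)$. Let $p$ be flat with probability $2/7$, and
  otherwise a permutation of $(\frac12,\frac16,\frac16,\frac16,0,0)$. The
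  means of $s_2,s_3,s_4,s_2^2$ are
  $\frac27,\frac3{28},\frac1{21},\frac{11}{126}$, as for $\mathsf u$.

  4. Take $p=(x,1-x)$ with $x$ drawn from $\Omega$. The Lobatto rule for
  $\beta_2$ is symmetric about $1/2$, so both entries are nodes.

  Depolarization applies the map $x\mapsto a+\lambda x$ to the overlaps,
  to $\nu_\chi$ and to the interval, and so to the nodes. It thus
  preserves the equality condition. Every qubit seed is a depolarized
  pure state, and Lemma~\ref{lmm:spectrum} shows that $C_t[a,b]$ bounds
  all qubit designs with that seed when $t\ge4$.
\end{proof}

The negative part explains why Theorem~\ref{thm:sharp} has to be
asymptotic. It is in the spirit of the rationality arguments for tight
designs~\cite{BD79}, but assumes nothing about the number of outcomes or
their weights.

\begin{thm}
  \label{thm:galois}
  Let $t\ge4$ and $d\ge3$. If $P(x)={}_2F_1(-n,n+d+\tau;2;x)$ is
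  irreducible over $\mathbb Q$, then no projective $t$ design in
  dimension $d$ attains $C_t[0,1]$. For each $t\ge4$ this applies to a
  set of dimensions of density one. For $t=4,5$ it applies unless
  $3(d+\tau)(d+\tau+2)$ is a square.
\end{thm}

\begin{proof}
  Suppose that the bound is attained. By Theorem~\ref{thm:bound} there
  are finitely many probabilities $w_i$ and overlaps $X_i$, each with law
  $\Omega$, such that $\sum_iw_iX_i(y)=1/d$ almost surely. The nodes lie
  in the splitting field $\mathbb F\subset\mathbb R$ of $P$. Choose an
  $\mathbb F$-linear functional $\Psi$ on the $\mathbb F$-span of the
  $w_i$ with $\Psi(1)=1$. For each automorphism $\sigma$ of $\mathbb F$,
  \begin{align*}
    \sum_i\sigma(\Psi(w_i))\,\sigma(X_i(y))=\frac1d,\qquad
    \sum_i\sigma(\Psi(w_i))=1.
  \end{align*}
  Averaging over $y$ gives $\sum_j\omega_j\sigma(x_j)=1/d$.

  Now average over $\sigma$. The Galois group fixes $0$ and $1$, and is
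  transitive on the zeros of $P$. By Eq.~\eqref{eq:series} their mean is
  $(n+1)/(2n+d+\tau-1)<1$. With $\omega_0$ from Lemma~\ref{lmm:jacobi} we
  obtain
  \begin{align*}
    2n+d+\tau-1\ge d(n+1)(1-\omega_0)=nd+\frac{d(n+\tau)}{n+\tau+d-1}>nd+1.
  \end{align*}
  This says $(n-1)(d-2)<\tau$, which is false for $n\ge2$ and $d\ge3$.

  The coefficients of $P(x/d)$ are polynomials in $1/d$. At $1/d=0$ they
  give $L_n^{(1)}(x)/(n+1)$, which has degree $n$ and is irreducible over
  $\mathbb Q$ by a theorem of Schur~\cite{Sch31}. Hence $P$ is irreducible
  over $\mathbb Q(d)$. By Hilbert's irreducibility theorem~\cite{Ser97},
  it stays irreducible for all integers $d$ outside a set of density
  zero. For $n=2$ the discriminant of $P$ is $(d+\tau)(d+\tau+2)/3$.
\end{proof}

\section{Conclusions and Outlook}
\label{sec:conclusion}

We have found the largest deviation of the capacity of a mixed $t$ design
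from its uniform value, up to absolute constants for all $d,t\ge2$, and
with the exact leading constant in Eq.~\eqref{eq:law}. For projective
designs the quadrature bound is asymptotically sharp whenever
$d+t\to\infty$. It is attained in the families of
Theorem~\ref{thm:exact}, and for $t\ge4$ it is not attained in almost all
dimensions.

We have not determined the exact maximum at a general finite pair $(d,t)$.
The first cases not covered are $4$ designs for qubits and $2$ designs in
dimension four. Equation~\eqref{eq:law} is a worst case over seeds, and
the sharp rate for a given nonpure seed in dimension $d\ge3$ is also open.
Finally, our designs are weighted, and we have not tried to minimize their
number of outcomes.

\appendix

\section{Quadrature estimates}

The first lemma evaluates the bound for a pure seed. The weight $\omega_0$
also appears in Ref.~\cite{YXZ26}, as the largest weight that a design can
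give to states orthogonal to a given one. Put
\begin{align*}
  B(v)=\sum_{k\ge0}\frac{v^k}{k!\,(k+1)!}=\frac{I_1(2\sqrt v)}{\sqrt v}.
\end{align*}
Then $\kappa=\frac12\int_0^\infty B(v)^{-2}\dd v$, and
$1+v/2\le B(v)\le\ee^{v/2}$ for $v\ge0$ gives $\frac12\le\kappa\le1$.

\begin{lmm}
  \label{lmm:jacobi}
  Consider the rule of strength $t$ for $\beta_d$ on $[0,1]$, and put
  $D=d+\tau$ and $\Lambda=n(n+D)$. Then
  \begin{align*}
    \omega_0=\int W\dd\beta_d=\frac{d-1}{(n+1)(n+D-1)},\qquad
    \delta_t(d)=\kappa_t(d)\,\frac{d(d-1)}{n(n+1)(n+D-1)(n+D)},
  \end{align*}
  with $\frac13\le\kappa_t(d)\le1$. As $t\to\infty$,
  $\kappa_t(d)\to\kappa$ uniformly in $d$. For fixed $n$,
  $\kappa_{2n}(d)$ and $\kappa_{2n+1}(d)$ have a common limit as
  $d\to\infty$.
\end{lmm}

\begin{proof}
  Here $P$ is the Jacobi polynomial for the weight $x(1-x)^{D-2}$,
  so~\cite{Sze75}
  \begin{gather}
    \label{eq:series}
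    P(x)={}_2F_1(-n,n+D;2;x)
    =\sum_{k=0}^n\frac{(-x)^k}{k!\,(k+1)!}\prod_{j=0}^{k-1}[\Lambda-j(j+D)],\\
    \label{eq:ode}
    x(1-x)P''+[2-(D+1)x]P'+\Lambda P=0.
  \end{gather}
  The polynomials $W$ and $(1-x)^\tau P$ equal one at $0$ and vanish at
  the other nodes, so both have integral $\omega_0$. Integrating the
  second term by term and applying the Chu--Vandermonde identity gives
  the stated value.

  We have $\delta_t(d)=d\int_0^\infty E(s)\,\dd s$, where
  $E(s)=\int R_s\,\dd\beta_d$. The Jacobi function of the second kind,
  \begin{align*}
    Y(s)=\frac1{s(1+s)^{D-2}}\int_0^1\frac{P(x)\,x(1-x)^{D-2}}{x+s}\,\dd x,
  \end{align*}
  solves Eq.~\eqref{eq:ode} in the variable $-s$ (Ref.~\cite{Sze75},
  Sec.~4.61). Orthogonality lets us replace one factor $P(x)$ in $E(s)$
  by $P(-s)$, so $E(s)=(d-1)s(1+s)^{d-2}Y(s)/P(-s)$. By Abel's formula
  for the Wronskian, the derivative of $Y(s)/P(-s)$ is proportional to
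  $s^{-2}(1+s)^{1-D}P(-s)^{-2}$. This ratio vanishes at infinity, and
  $E(0^+)=\omega_0$. Therefore
  \begin{align*}
    E(s)=\omega_0\,s(1+s)^{d-2}\int_s^\infty\frac{\dd u}{u^2(1+u)^{D-1}P(-u)^2}.
  \end{align*}
  Exchanging the integrals and putting $s=zu$ gives
  $\delta_t(d)=\kappa_t(d)\,d\,\omega_0/\Lambda$, with
  \begin{align}
    \label{eq:kappa}
    \kappa_t(d)=\int_0^\infty\frac{\Lambda\,\dd u}{(1+u)^{1+\tau}P(-u)^2}
    \int_0^1z\Big(\frac{1+zu}{1+u}\Big)^{d-2}\dd z.
  \end{align}

  By Eq.~\eqref{eq:series},
  $1+\Lambda u/2\le P(-u)\le B(\Lambda u)\le\ee^{\Lambda u/2}$. The inner
  integral in Eq.~\eqref{eq:kappa} is at most $1/2$, so
  $\kappa_t(d)\le1$. It is at least $\frac12\ee^{-(d-2)u/3}$, by
  $(1+zu)/(1+u)\ge\ee^{-(1-z)u}$ and Jensen's inequality. Hence
  \begin{align*}
    \kappa_t(d)\ge\frac\Lambda{2[\Lambda+1+\tau+(d-2)/3]}\ge\frac13,
  \end{align*}
  where we used $\Lambda\ge d+1+\tau$.

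  For the limits put $u=v/\Lambda$. The integrand is then dominated by
  $\frac12(1+v/2)^{-2}$. We have $j(j+D)/\Lambda\le j/n$ for $j\le n$, so
  \begin{align}
    \label{eq:bessel}
    P(-v/\Lambda)\to B(v)\qquad(n\to\infty),
  \end{align}
  locally uniformly in $v\in\mathbb C$ and uniformly in $d$. Since also
  $d/\Lambda\le1/n$, dominated convergence gives $\kappa_t(d)\to\kappa$
  uniformly in $d$. For fixed $n$ and $d\to\infty$ we have
  $j(j+D)/\Lambda\to j/n$ and $d/\Lambda\to1/n$, so the integrand has a
  limit that does not depend on $\tau$.
\end{proof}

The second lemma compares mixed states with pure ones.

\begin{lmm}
  \label{lmm:compare}
  Let $\rho$ be any state on $\mathbb C^d$.
  \begin{enumerate}
  \item[(a)] Let $F\ge0$ be continuous, nonincreasing on $[0,x_*]$ and
    nondecreasing on $[x_*,1]$, with $x_*\ge1/d$. Then
    $\int F\,\dd\nu_\rho\le\ee\int F\,\dd\beta_d$.
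  \item[(b)] For $0<\theta<1$, one has
    $\nu_\rho\le(1-\theta)^{-2}\beta_d$ on $[0,\theta/d]$.
  \end{enumerate}
\end{lmm}

\begin{proof}
  Let $X=\sum_i\lambda_ip_i$ have law $\nu_\rho$, and let $Y$ have law
  $\beta_d$.

  (a) Each $p_i$ has law $\beta_d$, so $\E f(X)\le\E f(Y)$ for convex
  $f$. The distribution function of $Y$ is concave on $[0,\infty)$, so
  for $x>0$
  \begin{align*}
    \Pr(X<x)\le\frac{\E(2x-Y)_+}x=\frac1x\int_0^{2x}\Pr(Y<y)\,\dd y\le2\Pr(Y<x).
  \end{align*}
  For $1/d\le x<1$ put $u=(dx-1)/(d-1)$. Then
  \begin{align*}
    \Pr(X>x)\le\frac{\E(Y-u)_+}{x-u}
    =\Big(\frac d{d-1}\Big)^{d-1}(1-x)^{d-1}\le\ee\Pr(Y>x).
  \end{align*}
  Each superlevel set of $F$ is either $[0,1]$ or a disjoint union of
  such tails. Integrating over the levels proves the claim.

  (b) The case $\rho=\openone/d$ is trivial. Otherwise $X$ has a density
  $M$. By the Brunn--Minkowski inequality, $f(y)=\Pr(X>y)^{1/(d-1)}$ is
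  concave where it is positive. For almost every $x<1/d$ we have
  $0<f(x)\le1$ and $f'(x)\le-M(x)/(d-1)$. If $M(x)>0$, this gives
  \begin{align*}
    \frac1d-x\le\E(X-x)_+
    \le\int_0^\infty\Big(1-\frac{M(x)\,y}{d-1}\Big)_+^{d-1}\dd y
    =\frac{d-1}{d\,M(x)}.
  \end{align*}
  Thus $M\le(d-1)/(1-\theta)$ on $[0,\theta/d]$, where the density of
  $\beta_d$ is at least $(d-1)(1-\theta)$.
\end{proof}

The last lemma lowers the mean entropy while keeping the moments fixed.
Given $S=\{i_1<\dots<i_\ell\}$ with $\ell\le d-1$, parametrize the simplex
by
\begin{align*}
  p_{i_j}=u_j\prod_{k<j}(1-u_k),\qquad
  p_i=p_i'\prod_{k\le\ell}(1-u_k)\quad(i\notin S).
\end{align*}
Under $\mathsf u$ the variables $u_1,\dots,u_\ell,p'$ are independent. The
vector $p'$ is uniform on its simplex, and $u_j$ has law $\beta_{d_j}$
with $d_j=d-j+1$.

\begin{lmm}
  \label{lmm:replace}
  Let $T$ be odd, and let $c$ be a polynomial of degree at most $T-t$
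  with $c\ge0$ on $\mathbb R$ and $c\ge1$ on $(-\infty,0]$. Let $G\ge0$ be
  bounded and measurable, and put $g_S=G(p')\prod_jc(u_j)$. There is a
  positive measure $\mathsf m_S$ with the same moments as $g_S\mathsf u$
  up to degree $t$ such that
  \begin{align}
    \label{eq:gain}
    \int H\,\dd(g_S\mathsf u-\mathsf m_S)\ge
    \E G\,\sum_{j=1}^\ell\frac{\delta_T(d_j)}{d_j}
    \prod_{k<j}\int(1-x)\,c\,\dd\beta_{d_k}
    \prod_{j<k\le\ell}\int c\,\dd\beta_{d_k}.
  \end{align}
\end{lmm}

\begin{proof}
  Let $\Omega_m$ be the rule of strength $T$ for $\beta_m$ on $[0,1]$.
  Define $\mathsf m_S$ by replacing each factor $c\,\beta_{d_j}$ of the
  product measure $g_S\mathsf u$ by $c\,\Omega_{d_j}$. A polynomial of
  degree at most $t$ in $p$ has degree at most $t$ in each $u_j$, so its
  integral is unchanged.

  The chain rule for entropy reads
  \begin{align*}
    H(p)=\sum_{j=1}^\ell[\eta(u_j)+\eta(1-u_j)]\prod_{k<j}(1-u_k)
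    +H(p')\prod_{k\le\ell}(1-u_k).
  \end{align*}
  In the $j$th term only the integral over $u_j$ changes, and the last
  term is unaffected. Writing $\mathcal L[f]=\int f\,\dd(\beta_m-\Omega_m)$,
  it remains to show that
  \begin{align*}
    \mathcal L[c(x)\eta(x)]\ge\frac{\delta_T(m)}m,\qquad
    \mathcal L[c(x)\eta(1-x)]\ge0.
  \end{align*}
  The functional $\mathcal L$ annihilates polynomials of degree at most
  $T$, among them $xc(x)$ and $x[c(x)-c(-s)]/(x+s)$, and their analogues
  under $x\mapsto1-x$. So Eq.~\eqref{eq:eta} gives
  \begin{align*}
    \mathcal L[c(x)\eta(x)]&=\int_0^\infty c(-s)\,
    \mathcal L\Big[\frac x{x+s}\Big]\dd s,&
    \mathcal L[c(x)\eta(1-x)]&=\int_0^\infty c(1+s)\,
    \mathcal L\Big[\frac{1-x}{1-x+s}\Big]\dd s.
  \end{align*}
  By Lemma~\ref{lmm:remainder} at strength $T$,
  $\mathcal L[x/(x+s)]=\int R_s\,\dd\beta_m\ge0$, and its integral over
  $s$ is $\delta_T(m)/m$. Since $c(-s)\ge1$, the first inequality
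  follows. Because $T$ is odd, the reflected nodes $1-x_j$ are the zeros
  of $x(1-x)P(1-x)^2$. Lemma~\ref{lmm:remainder} with
  $W(x)=(1-x)P(1-x)^2$ then gives $\mathcal L[(1-x)/(1-x+s)]\ge0$, and
  the second inequality follows.
\end{proof}

\end{document}
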